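\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{assum}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\phiL}{\phi^{\mathtt L}}

\title{Generalized Parameter Estimation-based Observers:\\
A Convergence Proof by Translation Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the convergence theorem for the generalized
parameter estimation-based observer of Ortega, Bobtsov, Nikolaev, Schiffer and
Dochain, in both its asymptotic and its finite-time version. The existing
argument introduces an unknown parameter and carries it through a sequence of
regression equations. We show instead that the observer has a translation
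symmetry that leaves its estimate unchanged. One may therefore assume that its
copy of the system starts at the true state. The data filter then receives zero
input, and both results follow from a single linear equation. The asymptotic
result is obtained for arbitrary initial conditions of the filters, a case that
the original proof does not cover.
\end{abstract}

\section{Problem Formulation}\label{sec1}

Let
\begin{equation}\label{sys}
\dot x=f(x,u),\qquad y=h(x,u),
\end{equation}
be a system with state $x\in\R^n$, piecewise continuous input $u\in\R^m$ and
measured output $y\in\R^p$. As in \cite{GPEBO}, every mapping is smooth and the
trajectory $x(t)$, $t\ge0$, is bounded. An observer, driven by $u$ and $y$, is
required to produce an estimate $\hat x$ with
\begin{equation}\label{asy}
\lim_{t\to\infty}|\hat x(t)-x(t)|=0 .
\end{equation}
It has \emph{finite convergence time} (FCT) if, for some $t_c<\infty$,
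\begin{equation}\label{fct}
\hat x(t)=x(t)\quad\text{for all }t\ge t_c .
\end{equation}

The generalized parameter estimation-based observer (GPEBO) of \cite{GPEBO}
achieves these objectives for systems that can be written in state-affine form.
It builds on the observer of \cite{PEBO}, the filters of Kreisselmeier
\cite{KRE}, and dynamic regressor extension and mixing \cite{DREM,DREM2}. Its
convergence is proved in \cite[Propositions 1 and 2]{GPEBO} by deriving a linear
regression for an unknown initial condition. Later designs use other estimators
but keep this route, see \cite[Lemmas 1 and 2]{WOB}, \cite[Proposition 1]{TAV}
and \cite[Proposition 1]{ASLO}. We know of no proof that departs from it.

The proof presented here, for the same observer, has the following features.
\begin{itemize}
\item[(F1)] It rests on one \emph{invariance} of the observer equations, which
is checked without reference to the system.
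\item[(F2)] No regression equation or parameter error is formed, and the
asymptotic and FCT results come from the same reduced equation.
\item[(F3)] Objective \eqref{asy} is established for \emph{all} initial
conditions of the filters, as the problem formulation of \cite{GPEBO} requires.
\item[(F4)] Apart from elementary calculus, it uses only existence and
uniqueness for linear differential equations and the identity
$\adj\{M\}M=\det\{M\}I_n$.
\end{itemize}

Section \ref{sec2} recalls the observer and describes the idea. The two
propositions are stated in Section \ref{sec3} and discussed in Section
\ref{sec4}. Section \ref{sec5} tests their hypotheses on scalar examples, and
Section \ref{sec6} concludes. Complete proofs are in Appendices \ref{appa} and
\ref{appb}.

\section{Review of GPEBO and Introduction to the New Proof}\label{sec2}

\subsection{The observer and its existing analysis}\label{sec21}

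The design starts from mappings $\phi:\R^n\to\R^n$ and
$\phiL:\R^n\times\R^p\to\R^n$, matrices $\Lambda(u,y),L(u,y)\in\R^{n\times n}$
and vectors $B(u,y),C(u,y)\in\R^n$. Writing $y=h(x,u)$ and omitting the
arguments $(u,y)$, the conditions imposed on them are:
\begin{itemize}
\item[(i)] $\dfrac{\partial\phi}{\partial x}(x)f(x,u)=\Lambda\phi(x)+B$;
\item[(ii)] $\phiL(\phi(x),y)=x$;
\item[(iii)] $L\phi(x)=C$;
\item[(iv)] along the given $u(t)$ and $y(t)$, every solution of
$\dot z=\Lambda z$ is bounded.
\end{itemize}
With gains $\lambda,\gamma>0$, $\Psi:=L\Phi$ and $\Delta:=\det\{\Omega\}$, the
GPEBO is
\begin{subequations}\label{obs}
\begin{align}
\dot\xi&=\Lambda\xi+B,\label{xi}\\
\dot\Phi&=\Lambda\Phi,\qquad \Phi(0)=I_n,\label{Phi}\\
\dot Y&=-\lambda Y+\lambda\Psi^\top(C-L\xi),\label{Y}\\
\dot\Omega&=-\lambda\Omega+\lambda\Psi^\top\Psi,\label{Om}\\
\dot{\hat\theta}&=-\gamma\Delta\big(\Delta\hat\theta-\adj\{\Omega\}Y\big).
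\label{th}
\end{align}
\end{subequations}
Taken in this order, each equation is linear in its own unknown, so solutions
are unique and exist for all $t\ge0$. We also use the positive, nonincreasing
signal
\begin{equation}\label{w}
w(t):=\exp\Big(-\gamma\int_0^t\Delta^2(s)\,ds\Big),
\end{equation}
which is generated on-line by $\dot w=-\gamma\Delta^2w$, $w(0)=1$.

The analysis in \cite{GPEBO} introduces an unknown constant $\theta$ and
derives, one after the other,
\begin{equation}\label{chain}
\begin{gathered}
\phi(x)=\xi+\Phi\theta,\qquad C-L\xi=\Psi\theta,\qquad
\Psi^\top(C-L\xi)=\Psi^\top\Psi\theta,\\
Y=\Omega\theta,\qquad \adj\{\Omega\}Y=\Delta\theta .
\end{gathered}
\end{equation}
It then forms and integrates an equation for $\hat\theta-\theta$, and solves the
result for $\theta$ to obtain FCT. The identity $Y=\Omega\theta$ tacitly
requires
\begin{equation}\label{match}
Y(0)=\Omega(0)\,[\phi(x(0))-\xi(0)],
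\end{equation}
which holds, for instance, when $Y(0)=0$ and $\Omega(0)=0$.

\subsection{A symmetry of the observer}\label{sec22}

The state estimate depends on $\xi$ and $\hat\theta$ only through
$\xi+\Phi\hat\theta$, and the division of this sum into two terms is arbitrary.
For a constant $c\in\R^n$, consider the \emph{shift}
\begin{equation}\label{shift}
(\xi,\;Y,\;\hat\theta)\longmapsto(\xi+\Phi c,\;Y-\Omega c,\;\hat\theta-c),
\end{equation}
with $\Phi$ and $\Omega$ left as they are. It turns a solution of \eqref{obs}
into another solution \emph{with the same estimate}. Hence it suffices to study
solutions with $\xi(0)=\phi(x(0))$. For these, $\xi$ equals $\phi(x)$ at all
times and the input of the filter \eqref{Y} is zero. In the case \eqref{match}
the shifted $Y$ starts at zero, and all that remains is
\[
Y=0,\qquad \dot{\hat\theta}=-\gamma\Delta^2\hat\theta .
\]
The shift is a device of the analysis only, so it does not matter that $x(0)$
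is unknown to the designer.

\section{Main Results}\label{sec3}

The propositions below are Propositions 1 and 2 of \cite{GPEBO}. Read
literally, the statements in the arXiv version need the following
clarifications. Section \ref{sec5} shows that they are false otherwise.
\begin{itemize}
\item[(C1)] The input of \eqref{Om} is printed there as $\lambda\Phi\Phi^\top$.
The proof given there uses $\lambda\Psi^\top\Psi$, as we do.
\item[(C2)] The claim that all signals are bounded presupposes that $u$ is
bounded, and we say so explicitly.
\item[(C3)] In the FCT result the initialization \eqref{match} is implicit, and
the boundedness claim needs (iv).
\end{itemize}

\subsection{Asymptotic convergence}

\begin{prop}\label{pro1}
Let (i)--(iv) hold, let $u$ be bounded, and suppose that
$\Delta\notin\mathcal L_2$. Then, whatever the values of $x(0)$, $\xi(0)$,
$Y(0)$, $\Omega(0)$ and $\hat\theta(0)$, all signals of \eqref{obs} are bounded
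and
\begin{equation}\label{hatx}
\hat x=\phiL(\xi+\Phi\hat\theta,\,y)
\end{equation}
is bounded and satisfies \eqref{asy}.
\end{prop}

\subsection{Convergence in finite time}

For FCT, excitation is needed only on a bounded interval.

\begin{assum}\label{ass1}
For a chosen $\mu\in(0,1)$ there is $t_c>0$ with
\[
\int_0^{t_c}\Delta^2(s)\,ds\ge-\frac1\gamma\ln(1-\mu).
\]
\end{assum}

\begin{prop}\label{pro2}
Let (i)--(iii), \eqref{match} and Assumption \ref{ass1} hold, and put
$w_c:=\min\{w,1-\mu\}$. Then
\begin{equation}\label{hatxf}
\hat x=\phiL\Big(\xi+\Phi\,\frac{\hat\theta-w_c\hat\theta(0)}{1-w_c},\;y\Big)
\end{equation}
satisfies \eqref{fct}. If, moreover, (iv) holds and $u$ is bounded, then all
signals are bounded.
\end{prop}

\section{Discussion}\label{sec4}

\begin{itemize}
\item[\bf D1] The proof in \cite{GPEBO} is already short and elementary, so the
saving is in structure rather than in tools. The shift we choose is the vector
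$\theta$ of that proof, and checking the invariance uses the same linearity and
the same adjugate identity. After the shift, however, $\theta=0$. The five
relations \eqref{chain} reduce to the single fact $\xi=\phi(x)$, and neither an
error equation nor its inversion is needed. In the case \eqref{match}, which is
the one treated in \cite{GPEBO}, Steps 1 and 2 of Appendix \ref{appa} already
solve the observer in closed form.

\item[\bf D2] The closest earlier idea is the invariant foliation of
\cite{PEBO}, see also \cite[Section 4]{GPEBO}. There the observer has to
identify the leaf on which the system evolves. The shift \eqref{shift} extends
the translation between leaves to the filter and the estimator, so that one leaf
is enough for the analysis. Symmetry is a familiar tool in observer theory
\cite{BMR}, where it usually comes from the system. Here it acts only on
internal variables of the observer.

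\item[\bf D3] Removing \eqref{match} costs one inequality, namely \eqref{est}.
The fact it expresses, that an integrable perturbation does not destroy
convergence, is known \cite[Lemma 1]{ABPOC} and is applied to a related observer
in \cite{TAV}. We include its short proof.

\item[\bf D4] Under (i), (iii) and \eqref{match}, undoing the shift in
\eqref{red} gives
\[
\xi+\Phi\hat\theta-\phi(x)=w\,\Phi\,[\xi(0)+\hat\theta(0)-\phi(x(0))],
\]
a formula that also follows from the computations in \cite{GPEBO}. This error
tends to zero for every $\hat\theta(0)$ if and only if $w\Phi\to0$. In that
case (ii) and boundedness of $y$ suffice for \eqref{asy}.

\item[\bf D5] The invariance uses none of (i)--(iv), so it persists under
measurement noise and model errors. In particular, if $Y(0)=0$ and
$\Omega(0)=0$, both estimates depend on $\xi(0)$ and $\hat\theta(0)$ only
through their sum. One may then always implement the observer with
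$\hat\theta(0)=0$.
\end{itemize}

\section{Academic Examples}\label{sec5}

The examples justify (C1)--(C3) and play no role in the proofs. All of them use
the scalar system $\dot x=0$, with $\phi(x)=x$, $\lambda=\gamma=1$ and
$\xi(0)=0$. Unless stated otherwise,
\[
u=0,\quad y=x,\quad \phiL(z,y)=z,\quad \Lambda=B=0,\quad L=1,\quad C=y,\quad
Y(0)=\Omega(0)=0 .
\]
In each case (i)--(iii), $\Delta\notin\mathcal L_2$ and Assumption \ref{ass1}
hold. Condition (iv) holds in all but the last.

\subsection{The input of the matrix filter}
Take $x\equiv1$, $L=2$, $C=2y$, and drive \eqref{Om} by $\Phi\Phi^\top=1$. Then
$\Omega=1-e^{-t}$, $Y=4\Omega$ and $\dot{\hat\theta}=-\Omega^2(\hat\theta-4)$.
The estimate \eqref{hatx} tends to $4$ instead of $1$.

\subsection{An unbounded input}
Take $x\equiv0$, $y=(x,u)$, $C=y_1$, $\phiL(z,y)=z+y_2(z-y_1)$ and
$\hat\theta(0)=1$. Then $Y=0$, $\Delta=1-e^{-t}$ and $\hat\theta=w\ge e^{-t}$.
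For $u=e^t$ the estimate \eqref{hatx} is $(1+u)w\ge1$, so \eqref{asy} fails.

\subsection{The hypotheses of the FCT result}
Take $x\equiv0$, $\hat\theta(0)=0$ and $Y(0)=\Omega(0)=1$, which violates
\eqref{match}. Then $\Omega=1$, $Y=e^{-t}$ and $\hat\theta=te^{-t}$. The
estimate \eqref{hatxf} is nonzero for every $t>0$, so \eqref{fct} fails.

Finally, return to the default data and take $\Lambda=1$, $B=-y$, which violates
(iv). The observer state $\Phi=e^t$ is then unbounded.

\section{Concluding Remarks}\label{sec6}

Every trajectory of the GPEBO produces the same estimate as one whose copy of
the system is exact from the start. This fact yields both convergence results of
\cite{GPEBO} and accounts for the initial conditions of the filters. The update
law \eqref{th} enters the invariance only because it depends on $Y$ and
$\hat\theta$ through the residual $Y-\Omega\hat\theta$. The same reduction is
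therefore available for any other update law with this property.

\appendix

\section{Proof of Proposition \ref{pro1}}\label{appa}

\emph{Step 1: the shift \eqref{shift} preserves \eqref{obs} and \eqref{hatx}.}
Multiply \eqref{Phi} and \eqref{Om} by $c$ and combine them with \eqref{xi} and
\eqref{Y}. Since $\Psi=L\Phi$,
\begin{align*}
\tfrac{d}{dt}(\xi+\Phi c)&=\Lambda(\xi+\Phi c)+B,\\
\tfrac{d}{dt}(Y-\Omega c)&=-\lambda(Y-\Omega c)
+\lambda\Psi^\top[C-L(\xi+\Phi c)].
\end{align*}
The right side of \eqref{th} equals
$\gamma\Delta\adj\{\Omega\}(Y-\Omega\hat\theta)$, and the shift changes neither
$Y-\Omega\hat\theta$ nor $\xi+\Phi\hat\theta$.

\medskip\noindent
\emph{Step 2: reduction.}
Shifting by $c=\phi(x(0))-\xi(0)$, and keeping the same letters, we may assume
$\xi(0)=\phi(x(0))$. By (i), $\phi(x)$ solves \eqref{xi}, so $\xi=\phi(x)$ by
uniqueness. By (iii), \eqref{Y} then reads $\dot Y=-\lambda Y$. Thus
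\begin{equation}\label{red}
\xi=\phi(x),\qquad \dot{\hat\theta}=-\gamma\Delta^2\hat\theta+g,\qquad
g:=\gamma\Delta\adj\{\Omega\}Y(0)\,e^{-\lambda t}.
\end{equation}

\medskip\noindent
\emph{Step 3: conclusion.}
Since $x$ and $u$ are bounded, so are $y$, $\phi(x)$ and $L$. By (iv), $\Phi$ is
bounded, hence so are $\Psi$ and the output $\Omega$ of the stable filter
\eqref{Om}. Therefore $g$ is integrable. As $w$ is nonincreasing, variation of
constants in \eqref{red} gives
\begin{equation}\label{est}
|\hat\theta(t)|\le\frac{w(t)}{w(T)}\,|\hat\theta(T)|+\int_T^\infty|g(s)|\,ds,
\qquad t\ge T\ge0 .
\end{equation}
With $T=0$ this shows that $\hat\theta$ is bounded. So all signals are bounded,
and they remain so when the shift is undone.

If $\Delta\notin\mathcal L_2$, then $w\to0$. Letting $t\to\infty$ and then
$T\to\infty$ in \eqref{est} gives $\hat\theta\to0$. Finally, by (ii),
\[
\hat x-x=\phiL(\phi(x)+\Phi\hat\theta,y)-\phiL(\phi(x),y)\longrightarrow0,
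\]
because $\phiL$ is uniformly continuous on bounded sets. \hfill$\square$

\section{Proof of Proposition \ref{pro2}}\label{appb}

The shift subtracts $c$ from the fraction in \eqref{hatxf} and adds $\Phi c$ to
$\xi$, so it preserves this estimate as well. Apply Step 2 above, which uses
only (i) and (iii). By \eqref{match} the shifted $Y(0)$ is zero. Hence $g=0$,
$\hat\theta=w\hat\theta(0)$, and
\[
\hat x=\phiL\Big(\phi(x)+\frac{w-w_c}{1-w_c}\,\Phi\hat\theta(0),\;y\Big).
\]
Assumption \ref{ass1} says that $w(t_c)\le1-\mu$. Therefore $w_c=w$ for
$t\ge t_c$, and (ii) gives \eqref{fct}. Under (iv) and bounded $u$, boundedness
follows from $1-w_c\ge\mu$ and the first paragraph of Step 3, which uses no
excitation condition. \hfill$\square$

\end{document}
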